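\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,times}
\usepackage{fullpage}
\usepackage{thmtools}
\usepackage{thm-restate}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}

\begin{document}

\title{A fixed histogram learns every monotone distribution\\
over the Boolean cube with sublinear samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A distribution on $\{0,1\}^n$ is \textbf{monotone} if its probabilities never
decrease as one moves up the cube. Rubinfeld and Vasilyan proved that such a
distribution can be learned to total variation distance $\epsilon$ from
$2^n/2^{\Theta_\epsilon(n^{1/5})}$ samples. We give a short, self-contained
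proof of their theorem, which also improves the exponent $1/5$ to $1/3$ and the
running time to $2^n\poly(n)$.

The algorithm is a histogram whose cells are fixed in advance. To obtain the
cells, we split the coordinates into blocks, cut each block into chains, and
pair up consecutive points of each chain except near its top. Every block
removes a quarter of the cells, at an error that is bounded by a telescoping
sum.
\end{abstract}

\section{Introduction}

\subsection{Learning Monotone Distributions}

The number of samples needed to learn an arbitrary distribution is proportional
to the size of its domain. A shape constraint can reduce this cost, and
monotonicity is the classical example. Birg\'e \cite{Bir87} showed, in the
discrete form given in \cite{DDSVV13}, that the ordered set $[M]$ has a
partition into $O(\log (M)/\epsilon)$ intervals such that every monotone
distribution is $\epsilon$-close to one that is constant on each interval. A
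histogram therefore learns it from $O(\log (M)/\epsilon^3)$ samples. Biau and
Devroye \cite{BD03} studied histograms for monotone densities of several
variables. Acharya, Daskalakis and Kamath \cite{ADK15} extended Birg\'e's
partition to the grid $[M]^d$, using $O((d\log (M)/\epsilon^2)^d)$ rectangles.
This saves nothing when $M=2$, which is the case considered here.

\begin{definition}
For $x,y\in\{0,1\}^n$, write $x\preceq y$ if $x_i\le y_i$ for every $i$. A
real-valued function $f$ on $\{0,1\}^n$ is \textbf{monotone} if $x\preceq y$
implies $f(x)\le f(y)$. A distribution is monotone if its probability mass
function is.
\end{definition}

The main theorem of Rubinfeld and Vasilyan \cite[Theorem 1]{RV20} says that for
every $0<\epsilon\le1$ and all large enough $n$, a monotone distribution over
$\{0,1\}^n$ can be learned to total variation distance $\epsilon$, with success
probability $2/3$, from $2^n/2^{\Theta_\epsilon(n^{1/5})}$ samples and in time
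$O(2^{n+O_\epsilon(n^{1/5}\log n)})$. They also derive from \cite{RS09} that
$\Omega(2^{0.15n})$ samples are necessary when $\epsilon$ is a small constant.
We know of no other proof of their upper bound, and of no improvement on it. We
prove the following.

\begin{restatable}{theorem}{mainTheorem}
\label{thm:main}
Let $0<\epsilon\le1$ and $n\ge4$. There is an algorithm that draws
\[
O\left(\frac{1}{\epsilon^2}\cdot\frac{2^n}{2^{(\epsilon^2n)^{1/3}/4}}\right)
\]
samples from an unknown monotone distribution $\rho$ over $\{0,1\}^n$ and
outputs the value table of a distribution $\hat\rho$ such that
$\dtv(\rho,\hat\rho)\le\epsilon$ with probability at least $2/3$. For fixed
$\epsilon$, its running time is $2^n\poly(n)$.
\end{restatable}

For every fixed $\epsilon$ and all large enough $n$, both the number of samples
and the running time are within the bounds of \cite{RV20}, so
Theorem~\ref{thm:main} contains their theorem. We do not treat the separate
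results of \cite{RV20} on support size and distance to uniformity.

\subsection{Technical overview}

\subsubsection{Structural results}

The proof in \cite{RV20} extends a lemma of Blais, H{\aa}stad, Servedio and Tan
\cite{BHST14} on approximating monotone Boolean functions. It approximates
$\rho$ from below by a function for which only a few levels of the cube, in a
weighted sense, contain a point whose value exceeds all the values beneath it.
The weights are then balanced against a smoothing radius chosen for each level,
using estimates on ratios of binomial tails.

We replace all of this by one partition of the cube, which serves every
monotone distribution at once.

\begin{definition}
Let $\cP$ be a partition of a finite set into \textbf{cells}, and let $f$ be a
real-valued function on that set. The \textbf{flattening} $A_\cP f$ is the
function whose value at $x$ is the average of $f$ over the cell containing $x$.
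\end{definition}

\begin{restatable}[Main Structural Lemma]{lemma}{mainLemma}
\label{lem:main}
Let $k\ge0$ and $r\ge1$ be integers with $4kr^2\le n$. There is a partition
$\cP$ of $\{0,1\}^n$ into at most $(3/4)^k\,2^n$ cells such that every monotone
distribution $\rho$ satisfies
\[
\sum_{x\in\{0,1\}^n}\left|\rho(x)-(A_\cP\rho)(x)\right|\le \frac kr .
\]
\end{restatable}

The idea is as follows. A cube of dimension $m$ can be cut into chains of
average length at least $\sqrt m$. Along a chain, the increments of a monotone
function telescope. So if we leave the top $r\approx\sqrt m$ points of each
chain alone and merge the others in pairs, we remove a constant fraction of the
cells at an error of $1/r$. We do this in $k$ disjoint blocks of $m$
coordinates. The savings multiply, while the errors only add. The constraints
$km\le n$ and $k/\sqrt m\lesssim\epsilon$ allow $k\approx(\epsilon^2n)^{1/3}$.

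The ingredients are all old. Fixed partitions of an ordered set are Birg\'e's
idea \cite{Bir87}, and their extension to product domains appears in
\cite{BD03,ADK15}. The chains are those of de Bruijn, van Ebbenhorst Tengbergen
and Kruyswijk \cite{dBTK51}. Splitting the coordinates into parts and cutting
each part into chains is familiar from the two-part Sperner theorem of Kleitman
\cite{Kle65} and Katona \cite{Kat66}. Bhattacharyya, Fischer, Rubinfeld and
Valiant \cite{BFRV11} used chain decompositions to test monotonicity of
distributions, including distributions over the cube. Cutting the whole cube
into chains leaves at least $\binom{n}{\lfloor n/2\rfloor}$ pieces, so by itself
it can reduce the number of cells only by a factor $O(\sqrt n)$. Our
contribution is to collect a constant saving in each of many small blocks.

\subsubsection{Algorithmic ideas}

The algorithm of \cite{RV20} estimates $\rho(x)$ by a maximum of empirical
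averages over subcubes below $x$, and then corrects the total mass. It is
analyzed by a Chernoff bound and a union bound over the subcubes. Given
Lemma~\ref{lem:main}, it is enough to count the samples in each cell and spread
them evenly over that cell. The result is already a distribution, and its
analysis is the standard variance calculation for a histogram.

\section{Preliminaries}

We write $\|f\|_1=\sum_x|f(x)|$, so that the \textbf{total variation distance}
is $\dtv(\rho_1,\rho_2)=\frac12\|\rho_1-\rho_2\|_1$. The \textbf{weight} of a
point of the cube is its number of ones. A \textbf{chain} is a nonempty set of
points that is totally ordered by $\preceq$. We use two standard facts. The
first is the triangle inequality, applied in each cell.

\begin{fact}
\label{fact:contraction}
For every partition $\cP$, the map $A_\cP$ is linear and
$\|A_\cP f\|_1\le\|f\|_1$ for all $f$.
\end{fact}

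The second is the symmetric chain decomposition of \cite{dBTK51}. We include its
proof, so that the paper relies on no outside result.

\begin{fact}
\label{fact:chains}
For even $m\ge2$, the cube $\{0,1\}^m$ has a partition into at most
$2^m/\sqrt m$ chains, which can be listed in time $2^m\poly(m)$.
\end{fact}

\begin{proof}
Call a chain in $\{0,1\}^d$ symmetric if its weights are $a,a+1,\dots,d-a$ for
some $a$. The cube $\{0,1\}^1$ is itself such a chain. Given a partition of
$\{0,1\}^d$ into symmetric chains, replace each chain $c_1\prec\dots\prec c_\ell$
by
\[
c_10\prec\dots\prec c_\ell0\prec c_\ell1
\qquad\text{and}\qquad
c_11\prec\dots\prec c_{\ell-1}1,
\]
omitting the second if $\ell=1$. This partitions $\{0,1\}^{d+1}$ into symmetric
chains, and repeating the step up to dimension $m$ takes time $2^m\poly(m)$.
Each final chain has exactly one point of weight $m/2$, so there are
$\binom{m}{m/2}$ chains. Finally,
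\[
\left(\frac1{2^m}\binom{m}{m/2}\right)^2
=\prod_{i=1}^{m/2}\frac{(2i-1)^2}{(2i)^2}
\le\prod_{i=1}^{m/2}\frac{2i-1}{2i+1}
=\frac1{m+1}. \qedhere
\]
\end{proof}

\section{Learning monotone probability distributions}

This section proves the theorem, which we recall.

\mainTheorem*

\begin{figure}[ht]
\noindent\textbf{Histogram algorithm} (input: $n$, $\epsilon$, and independent
samples from $\rho$).

\noindent\dotfill
\begin{enumerate}
\item Let $r:=\left\lfloor (n/(4\epsilon))^{1/3}\right\rfloor$ and
$k:=\lfloor\epsilon r\rfloor$. Let $\cP$ be the partition given by
Lemma~\ref{lem:main}.
\item Draw $N:=\left\lceil 9\,(3/4)^k\,2^n/\epsilon^2\right\rceil$ samples. For
each cell $C\in\cP$, let $N_C$ be the number of samples in $C$.
\item For each cell $C$ and each $x\in C$, output
$\displaystyle\hat\rho(x):=\frac{N_C}{N\,|C|}$.
\end{enumerate}
\noindent\dotfill
\caption{Learning a monotone distribution over $\{0,1\}^n$.}
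\label{fig:algorithm}
\end{figure}

\begin{proof}
The algorithm is shown in Figure~\ref{fig:algorithm}. Lemma~\ref{lem:main}
applies, since $r\ge1$ and $4kr^2\le4\epsilon r^3\le n$.

We have $k\ge(\epsilon^2n/4)^{1/3}-2$ and $\log_2(4/3)/4^{1/3}>1/4$. Hence
\[
N\le\frac{16}{\epsilon^2}\cdot 2^{\,n-(\epsilon^2n)^{1/3}/4}+1,
\]
as claimed. The construction in Section~\ref{sec:main-lemma} describes $\cP$ by
one look-up table, which is built in time at most $2^n\poly(n)$. With this
table, $k$ look-ups give the cell of any point and the size of that cell. The
algorithm makes one pass over the samples and one over the cube, so for fixed
$\epsilon$ it takes time $2^n\poly(n)$.

For correctness, note that $\hat\rho$ is nonnegative and sums to one. Its
sampling error is bounded by the following standard claim, proved in
Section~\ref{sec:sampling}.

\begin{claim}
\label{claim:sampling}
$\mathbb{E}\,\|\hat\rho-A_\cP\rho\|_1\le\sqrt{|\cP|/N}$.
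\end{claim}

By the choice of $N$, the right side is at most $\epsilon/3$. Markov's
inequality gives $\|\hat\rho-A_\cP\rho\|_1\le\epsilon$ with probability at least
$2/3$. When this happens, Lemma~\ref{lem:main} gives
\[
2\,\dtv(\rho,\hat\rho)
\le\|\rho-A_\cP\rho\|_1+\|A_\cP\rho-\hat\rho\|_1
\le\frac kr+\epsilon\le2\epsilon. \qedhere
\]
\end{proof}

\subsection{Main lemma}
\label{sec:main-lemma}

\mainLemma*

\begin{proof}
If $k=0$, take the partition into single points. Otherwise, let $m=4r^2$.

\paragraph{One block.}
By Fact~\ref{fact:chains}, we can cut $\{0,1\}^m$ into at most $2^m/(2r)$
chains. List each chain from the top down, as $z_1\succ z_2\succ\dots\succ z_\ell$,
and form the pairs
\[
\{z_r,z_{r+1}\},\quad\{z_{r+2},z_{r+3}\},\quad\dots
\]
for as long as both points exist. Let $\cQ$ be the partition of $\{0,1\}^m$ into
these pairs and the remaining single points. A chain has at most $r$ single
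points: those above $z_r$, and possibly its last point. So at least half of the
$2^m$ points are paired, and
\begin{equation}
\label{eq:count}
|\cQ|\le\tfrac34\cdot2^m .
\end{equation}

Let $f:\{0,1\}^m\to[0,\infty)$ be monotone. Fix a chain that contains a pair,
and put $a_i=f(z_i)$, so that $a_1\ge\dots\ge a_\ell\ge0$. Averaging over the
pair $\{z_i,z_{i+1}\}$ changes $f$ by $a_i-a_{i+1}$ in the norm $\|\cdot\|_1$.
The total change on the chain is therefore
\[
(a_r-a_{r+1})+(a_{r+2}-a_{r+3})+\cdots
\;\le\; a_r\;\le\;\frac{a_1+\dots+a_r}{r}.
\]
Chains without a pair are unchanged. Summing over the chains gives
\begin{equation}
\label{eq:block}
\|f-A_\cQ f\|_1\le\frac1r\,\|f\|_1 .
\end{equation}

\paragraph{Many blocks.}
Split the first $km\le n$ coordinates into $k$ blocks of size $m$. Let $\cP$
consist of the cells
\[
Q_1\times\dots\times Q_k\times\{y\},
\qquad Q_1,\dots,Q_k\in\cQ,\quad y\in\{0,1\}^{n-km}.
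\]
By \eqref{eq:count}, there are $|\cQ|^k\,2^{n-km}\le(3/4)^k\,2^n$ of them. The
look-up table for $\cQ$, built in time $2^m\poly(m)$, describes them all.

Let $A_j$ be the flattening that averages over the cells of $\cQ$ in block $j$,
with all other coordinates held fixed. Each way of fixing those other
coordinates turns $\rho$ into a nonnegative monotone function on $\{0,1\}^m$.
Summing \eqref{eq:block} over these functions gives
$\|\rho-A_j\rho\|_1\le\|\rho\|_1/r=1/r$.

An average over a product set can be taken one factor at a time, so
$A_\cP=A_1\cdots A_k$. By Fact~\ref{fact:contraction},
\[
\|\rho-A_\cP\rho\|_1
=\Bigl\|\sum_{j=1}^kA_1\cdots A_{j-1}(\rho-A_j\rho)\Bigr\|_1
\le\sum_{j=1}^k\|\rho-A_j\rho\|_1
\le\frac kr. \qedhere
\]
\end{proof}

\subsection{Proof of Claim~\ref{claim:sampling}}
\label{sec:sampling}

Write $\rho(C)$ for the probability of the cell $C$. On this cell, $\hat\rho$
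equals $N_C/(N|C|)$ and $A_\cP\rho$ equals $\rho(C)/|C|$. The count $N_C$ is
binomial, so $N_C/N$ has mean $\rho(C)$ and variance at most $\rho(C)/N$. Two
applications of the Cauchy--Schwarz inequality give
\[
\mathbb{E}\,\|\hat\rho-A_\cP\rho\|_1
=\sum_{C\in\cP}\mathbb{E}\left|\frac{N_C}{N}-\rho(C)\right|
\le\sum_{C\in\cP}\sqrt{\frac{\rho(C)}{N}}
\le\sqrt{\frac{|\cP|}{N}} .
\]
This proves the claim and completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
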